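# Distributed Online Optimization with Regret Linear in the Path Length Using Perturbed Work Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of agents tracks the minimizer of a time-varying convex function over $T$ rounds. The minimizer follows known linear dynamics up to adversarial disturbances of total size $C_T$, and each agent sees one local subgradient per round. For Lipschitz costs, the standard bound on the dynamic regret has order $\sqrt{TC_T}$. We remove the polynomial dependence on the horizon. In any norm on $\mathbb R^d$, a deterministic algorithm has regret $O((D+1)(d+(d+\log T)C_T))$, where $D$ is the network diameter. It needs no smoothness, curvature, function values or knowledge of $C_T$. In the Euclidean norm, the dimension factor improves to $\sqrt d$ up to logarithms. For every norm, we determine the best dimension factor up to logarithms, and show that no finite number of subgradients per round improves it further. The factor $D$ is necessary on paths. With one subgradient, a factor $\log T/\log\log T$ is necessary even in dimension one. We apply the method to state estimation under adversarial noise.

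## I. Introduction

Many estimation and control tasks require a group of agents to follow the solution of an optimization problem that keeps changing. Each agent holds one piece of the objective and learns about it only after acting. Performance is measured by *dynamic regret*, the accumulated excess cost over the instantaneous optima.

Shahrampour and Jadbabaie [1] studied this problem when the minimizer obeys $x^\star_{t+1}=Ax^\star_t+v_t$, with $A$ known and $v_t$ arbitrary. For a fixed network, their decentralized mirror descent has regret of order $\sqrt{TC_T}$, where $C_T=\sum_t\|v_t\|$. They left two questions open:

1. Can the rate be improved? They conjectured that it can if agents receive several gradients per round.
2. Can the algorithm be tuned without knowing $C_T$?

The first question also arises for a single agent. Yang et al. [2] asked whether gradient feedback allows regret *linear* in the path length. They proved this for smooth costs whose gradients vanish at the minimizers, and gave no improved bound for Lipschitz costs.

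We answer the first question up to logarithmic factors, with an algorithm that also settles the second. Normalize the Lipschitz constant and the radius of the domain to one.

- **Upper bound.** One exact subgradient per round gives regret $O((D+1)(d+(d+\log T)C_T))$ in any norm, without knowledge of $C_T$. For a fixed network and dimension and $C_T=\sqrt T$, this replaces $T^{3/4}$ by $\sqrt T\log T$.
- **Optimal dimension factor.** For $A=I$ and long enough horizons, the minimax regret on a path of $n$ agents is $n\Gamma(1+C_T)$ up to logarithms. Here $\Gamma$ is a Gaussian parameter of the norm, of order $\sqrt d$ for $\ell_2$ and $d$ for $\ell_\infty$. The lower bound allows any finite number of subgradients per round.
- **A necessary logarithm.** With one subgradient, regret $O(1+C_T)$ is impossible even for $n=d=1$.

The algorithm maintains a *work function*, which scores each point by the best trajectory ending there. It plays the average minimizer of this function under a random linear perturbation. Each subgradient enters through a linear term plus a small multiple of its absolute value. We show that the absolute value pays for the entire instability of the update. Hence no error proportional to the step size accumulates in each round, which is the source of $\sqrt T$ in mirror descent.

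### A. Related Literature

**Dynamic Regret:** Path-length bounds originate in [3], and known dynamics were introduced in [4]. Against arbitrary comparators of path length $P_T$, the optimal rate is $\sqrt{T(1+P_T)}$, attainable without knowing $P_T$ [5]. That lower bound does not concern comparators that minimize every cost. Against minimizers, gradient methods are linear in the path length under smoothness together with vanishing gradients [2] or strong convexity [6]. For exp-concave costs and arbitrary comparators, the rate is $T^{1/3}P_T^{2/3}$ up to logarithms [7]. Small-loss dynamic bounds for smooth costs appear in [8]. Nearly optimal network dependence for static regret is established in [9].

**Cutting Planes and Chasing:** For one agent and a motionless minimizer, our problem reduces to the cutting-plane game of [10]. Its optimal Euclidean regret is $O(\sqrt d)$, attained efficiently in [11], which is sharper than our bound in that special case. Binary search for a moving target on a line is studied in [12].

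The closest algorithms come from chasing convex bodies. Steiner points of work functions have competitive ratio $O(\min\{d,\sqrt{d\log T}\})$ in Euclidean space [13], [14], and order $d$ is necessary over unbounded horizons [15]. They yield regret linear in the path length if the learner also observes the gap $f_t(x_t)-\min f_t$; see the remark on first-order information in [13]. A subgradient does not reveal this gap, and Theorem 7 shows that the problem is strictly harder without it.

**Perturbed Leaders:** Averaging perturbed minimizers of a work function is Sellke's idea [13]. Multiplicative stability of perturbed leaders goes back to [16]. It is developed through differential privacy in [17], which gives static small-loss bounds with Gamma and Gaussian perturbations. Our norm-exponential density is that of [18]. Our surrogate replaces the square in the surrogate of [19] by an absolute value. We handle delay by interleaving, as in [20].

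### B. Organization

Section II gives the model and the algorithm. Section III states the upper and lower bounds. Section IV presents applications, and Section V concludes. Proofs are collected in Section VI (Appendix).

## II. Problem Formulation and Algorithm

**Notation:**

| Symbol | Meaning |
|---|---|
| $\lVert\cdot\rVert$, $\lVert\cdot\rVert_*$ | A norm on $\mathbb R^d$ and its dual |
| $B_*$, $B_2$ | The dual unit ball and the Euclidean unit ball |
| $G$ | A standard Gaussian vector in $\mathbb R^d$ |
| $z_+$, $z_-$ | $\max\{z,0\}$ and $\max\{-z,0\}$ |
| $\mathrm{vol}_m$ | Volume in $\mathbb R^m$ |

From here on, constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal, and $T\ge2$.

### A. Tracking a Minimizer over a Network

There are $n$ agents. In round $t$, agent $i$ announces $x_{i,t}\in\mathcal X$ and receives one subgradient $\nabla_{i,t}\in\partial f_{i,t}(x_{i,t})$. It then sends one message to each neighbor. The global cost is $f_t=\frac1n\sum_i f_{i,t}$. For any choice of minimizers $x_t^\star\in\arg\min_{\mathcal X}f_t$, define

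$$
\mathbf{Reg}_T=\frac1n\sum_{i=1}^n\sum_{t=1}^T\big(f_t(x_{i,t})-f_t(x_t^\star)\big),
\qquad
C_T=\sum_{t=1}^{T-1}\|x^\star_{t+1}-Ax^\star_t\|.
$$

If minimizers are not unique, our upper bounds hold for the choice with the smallest $C_T$. Our lower bounds use unique minimizers.

**Assumption 1.** The set $\mathcal X$ is compact and convex, with $\|x\|\le R$ on $\mathcal X$. Each $f_{i,t}$ is convex and continuous, and $\|\nabla_{i,t}\|_*\le L$.

**Assumption 2.** The graph is fixed, known, undirected and connected, with diameter $D$.

**Assumption 3.** We have $A\mathcal X\subseteq\mathcal X$, and $A=\sum_jp_jU_j$ is a convex combination of linear isometries of $\|\cdot\|$.

In the Euclidean norm, the last condition is equivalent to $\|A\|\le1$, by the singular value decomposition. In other norms it can be stronger. It always allows $A=I$, and in $\ell_p$ it allows every doubly stochastic $A$.

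### B. The Perturbed Work Function Algorithm

Let $\rho>0$ and $\delta\in(0,1)$. A random vector $\Theta$ with a density and $\mu:=\mathbb E\|\Theta\|_*<\infty$ is *$(\rho,\delta)$-admissible* if:

- **(P1)** $\mathbb E\Theta=0$, and each $U_j^\top\Theta$ has the law of $\Theta$.
- **(P2)** $\mathbb EF(\Theta+v)\le e^{\|v\|_*}\,\mathbb EF(\Theta)+\delta$ for all $v\in B_*$ and all measurable $F:\mathbb R^d\to[0,1]$.
- **(P3)** $\mathbb E(\|\Theta\|_*-\rho)_+\le\delta$.

For a continuous function $Q$ on $\mathcal X$, write

$$
Q^*(\theta)=\max_{u\in\mathcal X}\{\langle\theta,u\rangle-Q(u)\},
\qquad \Phi(Q)=\mathbb E\,Q^*(\Theta).
$$

The function $Q^*$ is convex and Lipschitz. For almost every $\theta$, the maximizer is unique and equals $\nabla Q^*(\theta)$.

Fix an admissible $\Theta$, a step size $\eta\in(0,\frac12]$, and $\tau=2D+1$. Start from $Q_1=\dots=Q_\tau=0$. All agents play the same point $x_{i,t}=x_t\in\mathcal X$, given by

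$$
x_t=\mathbb E\,\nabla Q_t^*(\Theta),\qquad g_t=\frac1{nL}\sum_{i=1}^n\nabla_{i,t},\tag{1a}
$$

$$
\ell_t(u)=\eta\langle g_t,u-x_t\rangle+\eta^2|\langle g_t,u-x_t\rangle|,\tag{1b}
$$

$$
Q_{t+\tau}(u)=\min_{y\in\mathcal X}\big\{Q_t(y)+\ell_t(y)+\rho\|u-A^\tau y\|\big\}.\tag{1c}
$$

To run these updates on the network, fix a breadth-first spanning tree of height $H\le D$. At the end of round $t+H-j$, each agent at depth $j\ge1$ sends its parent the sum of the round-$t$ subgradients in its subtree. The root knows $g_t$ by the end of round $t+H$. It computes $x_{t+\tau}$ and sends it down the tree, and every agent has it before round $t+\tau$. The first $\tau$ points do not depend on the data. Each edge carries one vector per round in each direction.

## III. Theoretical Results

### A. Preliminary Results

We first exhibit admissible perturbations.

**Lemma 1 (Perturbations).**

(a) The density proportional to $e^{-\|\theta\|_*}$ is $(\rho,\delta)$-admissible with $\mu=d$ and $\rho=2d+2\log(1/\delta)$.

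(b) Let the matrix $M$ satisfy $B_*\subseteq MB_2$. Put

$$
\gamma=(\mathbb E\|MG\|_*^2)^{1/2},\qquad \beta=\max_{w\in B_2}\|Mw\|_*,\qquad s=1+\sqrt{2\log(\beta/\delta)}.
$$

Then $1\le\beta\le\gamma$, and $\Theta=sMG$ satisfies (P2) and (P3) with $\mu\le s\gamma$ and $\rho=s\gamma+s^2\beta$.

Part (b) leads to the parameter

$$
\Gamma=\inf\big\{(\mathbb E\|MG\|_*^2)^{1/2}:\ B_*\subseteq MB_2\big\}.
$$

John's theorem gives $\Gamma\le d$.

The next two lemmas show that the potential $\Phi$ barely increases under the updates. The first is the main step. Its error is proportional to $\delta$, which we can make very small at a logarithmic cost.

**Lemma 2 (Subgradient Step).** Let $\Theta$ be admissible, $g\in B_*$ and $x\in\mathcal X$. Let $\ell(u)=\eta\langle g,u-x\rangle+\eta^2|\langle g,u-x\rangle|$. For every continuous $Q$ on $\mathcal X$,

$$
\Phi(Q+\ell)\le\Phi(Q)+\eta\,\|x-\mathbb E\nabla Q^*(\Theta)\|+2R\delta .
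$$

**Lemma 3 (Dynamics Step).** Let $\Theta$ be admissible and $Q^+(u)=\min_{y\in\mathcal X}\{Q(y)+\rho\|u-A^\tau y\|\}$. Then $\Phi(Q^+)\le\Phi(Q)+2R\delta$.

### B. Finite-horizon Performance: Upper Bounds

For comparators $u_1,\dots,u_T\in\mathcal X$, let

$$
P_T(u)=\sum_{t=1}^{T-1}\|u_{t+1}-Au_t\|,\qquad
\mathtt E(u)=\tau\mu R+\tau\rho P_T(u)+4RT\delta .
$$

**Theorem 4.** Suppose Assumptions 1–3 hold and $\Theta$ is admissible. Run the updates (1) with any vectors $g_t\in B_*$. For every comparator sequence, the numbers $r_t=\langle g_t,x_t-u_t\rangle$ satisfy

$$
\sum_{t=1}^Tr_t\le\eta\sum_{t=1}^T|r_t|+\frac{\mathtt E(u)}\eta .\tag{2}
$$

When $g_t$ is given by (1a), it follows that

$$
(1-\eta)\,\mathbf{Reg}_T\le(1+\eta)\sum_{t=1}^T\big(f_t(u_t)-f_t(x_t^\star)\big)+\frac{L\,\mathtt E(u)}\eta .\tag{3}
$$

In particular, $\eta=\frac12$ gives $\mathbf{Reg}_T\le4L(\tau\mu R+\tau\rho C_T+4RT\delta)$.

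These statements hold for every sequence of costs, including adaptively chosen ones.

**Corollary 5.** Take $\eta=\frac12$ and $\delta=1/T$. With a suitable $\Theta$ that does not depend on $C_T$:

(a) In any norm,
$$\mathbf{Reg}_T=O\big(L(D+1)\,[\,dR+(d+\log T)\,C_T\,]\big).$$

(b) In the Euclidean norm,
$$\mathbf{Reg}_T=O\big(L(D+1)(\sqrt{d\log T}+\log T)(R+C_T)\big).$$

(c) In any norm, if $A=I$,
$$\mathbf{Reg}_T=O\big(L(D+1)\,\Gamma\log(dT)\,(R+C_T)\big).$$

*Proof.* For (a), use Lemma 1(a). For (b), use Lemma 1(b) with $M=I$, so that $\gamma=\sqrt d$, $\beta=1$, and (P1) holds by orthogonal invariance. For (c), choose $M$ with $\gamma\le2\Gamma\le2d$; here (P1) holds with the single isometry $I$. ∎

Four comments are in order.

1. *Comparison with [1].* For fixed $n$, $d$, $L$ and $R$, part (a) has smaller order than $\sqrt{T(1+C_T)}$ whenever $C_T=o(T/\log^2T)$. Suppose a bound $C_T\le C$ with $0<C<RT$ is known. Then $\delta=C/(RT)$ gives part (a) with $C$ in place of $C_T$ and $\log(RT/C)$ in place of $\log T$. A drift of $\epsilon$ per round thus costs order $\epsilon\log(1/\epsilon)$ per round, instead of $\sqrt\epsilon$.

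2. *Approximate minimizers.* Let $F_T=\sum_t(f_t(u_t)-f_t(x^\star_t))$. Rearranging (3) gives
$$\sum_t\big(f_t(x_t)-f_t(u_t)\big)\le4\eta F_T+2L\,\mathtt E(u)/\eta .$$
This is a small-loss bound against arbitrary moving comparators, without smoothness.

3. *Unknown $L$.* For Corollary 5, one may divide the average subgradient by its own dual norm instead of by $L$, taking $g_t=0$ if it vanishes. For $u_t=x_t^\star$ we still have $0\le f_t(x_t)-f_t(x_t^\star)\le Lr_t$, so (2) applies.

4. *Computation.* Unrolling (1c) shows that $\nabla Q_t^*(\theta)$ is found by a convex program in at most $td$ variables. An average of $dT^2$ independent samples estimates (1a) with expected error at most $R/T$, by John's theorem. By Lemma 2, using this estimate adds at most $R$ to $\mathtt E(u)$ in expectation. The method therefore needs polynomially many convex programs, although it is much more expensive than mirror descent.

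### C. Lower Bounds

In this subsection $A=I$ and $\mathcal X=\{x:\|x\|\le R\}$. The algorithm may be randomized, may send messages of any size, and knows a budget $C\ge C_T$.

The first bound adapts the coordinate-by-coordinate construction of [21] to a general norm and a network.

**Theorem 6.** Let $a_1,\dots,a_m\in B_*$ be linearly independent, and set

$$
Y=\{(\langle a_l,u\rangle)_{l\le m}:\|u\|\le1\},\qquad V=m\,\mathrm{vol}_m(Y)^{1/m}.
$$

Let the network be a path of $n\ge1$ agents, let $C\ge0$, and let $T\ge nm(1+C/R)$. Fix any finite $q$, and allow each agent $q$ subgradient queries anywhere in $\mathcal X$ after each announcement. For every algorithm, there is an instance with unique minimizers and $C_T\le C$ such that

$$
\mathbb E\,\mathbf{Reg}_T\ge\frac{L\,n\,V\,(R+C)}{1100}.
$$

Coordinate vectors give $V=2d$ in $\ell_\infty$, so the factor $d$ in Corollary 5(a) cannot be improved in general.

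In the Euclidean norm, orthonormal vectors give $V\ge2\sqrt m$. Take $m=\min\{d,\lfloor T/(1+C/R)\rfloor\}$ and combine Theorem 6 with Corollary 5(b) and [5]. For one agent and $T\ge1+C/R$, the minimax regret is then

$$
L\min\Big\{\sqrt{TR(R+C)},\ \sqrt d\,(R+C)\Big\}
$$

up to a factor $O(\log T)$. Up to that factor, the square-root rate is optimal only when the dimension exceeds the number of rounds the target needs to cross the domain.

For a general norm we use two published results.

- Dadush et al. [22] show that the vector balancing constant is at least the factorization constant divided by $O(\log^{5/2}(2d))$, and at most $O(\log(2d))$ times the volume lower bound. For the pair $(B_*,B_*)$, the factorization constant is $\Gamma$. Hence some linearly independent $a_1,\dots,a_m\in B_*$ satisfy
$$
\Gamma\le O(\log^{7/2}(2d))\cdot\mathrm{vol}_m(Y^\circ)^{-1/m},\qquad Y^\circ=\Big\{c\in\mathbb R^m:\Big\|\sum_lc_la_l\Big\|_*\le1\Big\}.
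$$
- The body $Y^\circ$ is the polar of $Y$. The Bourgain–Milman inequality [23] gives $(\mathrm{vol}_m(Y)\,\mathrm{vol}_m(Y^\circ))^{1/m}=\Omega(1/m)$.

Together these give $V=\Omega(\Gamma/\log^{7/2}(2d))$. Thus, on paths with $T\ge nd(1+C/R)$, **Corollary 5(c) is optimal up to logarithmic factors in every norm**. The additional gradients proposed in [1] can save at most those factors in the worst case.

The second bound shows that some dependence on the horizon must remain.

**Theorem 7.** Let $n=d=1$, with one subgradient per round at the announced point. Let $C\ge4R$, and let $m\ge4$ be an even integer with $m^m\le RT/C$. For every algorithm, there are costs $f_t(x)=L|x-x^\star_t|$ with $C_T\le C$ and

$$
\mathbb E\,\mathbf{Reg}_T\ge\frac{LCm}{1024}.
$$

For $N=RT/C\ge256$, the minimax regret in this setting therefore lies between $\Omega(LC\log N/\log\log N)$ and $O(LC\log N)$. The linear bound asked for in [2] fails for Lipschitz costs, but in fixed dimension it fails by at most a logarithm.

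### D. Noisy Subgradients

With noise of constant size, a polynomial dependence on $T$ is unavoidable [2]. Our bound degrades continuously with the noise level.

**Corollary 8.** Fix the costs in advance. Suppose that agents receive vectors of dual norm at most $L$ whose conditional means, given the past, are subgradients. Suppose also that the network average of the errors has expected dual norm at most $\nu$ in each round. Then

$$
\mathbb E\,\mathbf{Reg}_T\le\frac{2L\,\mathtt E(x^\star)}\eta+4\eta\nu RT .
$$

## IV. Applications: State Estimation and Drifting Objectives

Consider a state $u_t\in\mathcal X$ observed by a sensor network:

$$
u_{t+1}=Au_t+v_t,\qquad z_{i,t}=\langle a_{i,t},u_t\rangle+w_{i,t},\qquad \|a_{i,t}\|_*\le1 .
$$

Agent $i$ sees $(a_{i,t},z_{i,t})$ after announcing its estimate. The disturbances, measurement errors and sensing directions are all arbitrary.

Use the costs $f_{i,t}(x)=|z_{i,t}-\langle a_{i,t},x\rangle|$ and the parameters of Corollary 5(a). Since the costs are nonnegative, (3) gives $\sum_tf_t(x_t)\le3\sum_tf_t(u_t)+4\mathtt E(u)$. By the triangle inequality,

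$$
\frac1n\sum_{i,t}|\langle a_{i,t},x_t-u_t\rangle|
\le\frac4n\sum_{i,t}|w_{i,t}|+O\Big((D+1)\Big[dR+(d+\log T)\sum_t\|v_t\|\Big]\Big).
$$

The total output error is thus linear in the two total noise levels. No observability, persistent excitation or statistical model is required.

Inequality (2) also covers online inverse linear optimization [10], [11] with a drifting objective. Take $n=1$ and $A=I$. An expert chooses $b_t$ to maximize $\langle u_t,\cdot\rangle$ over a compact action set of dual-norm diameter at most one. The learner recommends a maximizer $\hat b_t$ of $\langle x_t,\cdot\rangle$ over the same set, observes $b_t$, and uses $g_t=\hat b_t-b_t$. Then

$$
0\le\langle u_t,b_t-\hat b_t\rangle\le r_t .
$$

With the same parameters, the total lost utility is at most $4\mathtt E(u)=O(dR+(d+\log T)P_T(u))$.

## V. Conclusion

In finite dimension, exact subgradients suffice to track a minimizer with regret linear in its deviation from the dynamics, up to a logarithm of the horizon. The algorithm does not need to know that deviation. We determined the dimension factor for every norm up to logarithms, and showed that the network factor is necessary on paths.

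Several gaps remain. The horizon factor is known only up to $\log\log T$, and we do not know whether the Euclidean bound can be improved to $\sqrt d+\log T$. The diameter need not be the right parameter for every graph. Our protocol uses a spanning tree and stores its history. A gossip implementation with small memory would be of practical interest.

## VI. Appendix

### A. Proof of Lemma 1

(a) The density is even. Each $U_j^\top$ preserves the dual norm, and hence volume, which gives (P1). A shift by $v$ changes the density by a factor of at most $e^{\|v\|_*}$, which gives (P2).

The variable $S=\|\Theta\|_*$ has the Gamma distribution with shape $d$ and scale one. Thus $\mathbb ES=d$ and $\mathbb Ee^{S/2}=2^d$. Since $z_+\le e^{z/2}$,

$$
\mathbb E(S-\rho)_+\le2^de^{-\rho/2}\le\delta .
$$

(b) The inclusion $B_*\subseteq MB_2$ shows that $M$ is invertible and $\beta\ge1$. For $\|u\|\le1$ we have $\gamma^2\ge\mathbb E\langle u,MG\rangle^2=\|M^\top u\|_2^2$. Maximizing over $u$ gives $\gamma\ge\beta$.

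For (P2), let $0<\lambda=\|v\|_*\le1$ and $w=M^{-1}v/s$. Then $\|w\|_2\le\lambda/s$ and $\Theta+v=sM(G+w)$. The density of $G+w$ relative to that of $G$ is $\exp(\langle w,z\rangle-\|w\|_2^2/2)$ at the point $z$. The probability that this ratio exceeds $e^\lambda$ at $z=G+w$ is

$$
\mathbb P\big(\langle w,G\rangle>\lambda-\tfrac12\|w\|_2^2\big)\le\mathbb P\big(G_1>s-\tfrac12\big)\le\delta .
$$

Splitting $\mathbb EF(\Theta+v)$ according to this event proves (P2).

For (P3), the function $z\mapsto\|Mz\|_*$ is $\beta$-Lipschitz in the Euclidean norm, and its Gaussian mean is at most $\gamma$. Gaussian concentration gives $\mathbb P(\|MG\|_*>\gamma+\beta k)\le e^{-k^2/2}$ for $k\ge0$. Therefore

$$
\mathbb E(\|\Theta\|_*-\rho)_+\le s\beta\int_s^\infty e^{-k^2/2}\,dk\le\beta e^{-s^2/2}\le\delta .\qquad∎
$$

### B. Proof of Lemma 2

Put $h=Q^*$, $\lambda_1=\eta-\eta^2$ and $\lambda_2=\eta+\eta^2<1$. Define

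$$
\psi(\theta)=\langle g,\nabla h(\theta)-x\rangle ,
$$

with $\psi=0$ on the null set where $h$ is not differentiable. Since $\nabla h\in\mathcal X$, we have $|\psi|\le2R$.

For every $\lambda\in[\lambda_1,\lambda_2]$, we have $\ell(u)\ge\lambda\langle g,u-x\rangle$. Hence

$$
(Q+\ell)^*(\theta)\le\min_{\lambda\in[\lambda_1,\lambda_2]}\phi_\theta(\lambda),
\qquad \phi_\theta(\lambda):=h(\theta-\lambda g)+\lambda\langle g,x\rangle .
$$

The function $\phi_\theta$ is convex and Lipschitz. Let $\lambda^\circ$ minimize it on $[\lambda_1,\lambda_2]$. Almost everywhere, $\phi_\theta'\le0$ on $(\lambda_1,\lambda^\circ)$ and $\phi_\theta'\ge0$ on $(\lambda^\circ,\lambda_2)$. Integrating $\phi_\theta'$ from $0$ to $\lambda^\circ$ therefore gives

$$
\phi_\theta(\lambda^\circ)=h(\theta)+\int_0^{\lambda_1}(\phi_\theta')_+\,d\lambda-\int_0^{\lambda_2}(\phi_\theta')_-\,d\lambda .
$$

By Fubini's theorem, $\phi_\theta'(\lambda)=-\psi(\theta-\lambda g)$ for almost every pair $(\theta,\lambda)$. Set $m_\pm(\lambda)=\mathbb E\,\psi_\pm(\Theta-\lambda g)$. Taking expectations,

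$$
\Phi(Q+\ell)-\Phi(Q)\le\int_0^{\lambda_1}m_-(\lambda)\,d\lambda-\int_0^{\lambda_2}m_+(\lambda)\,d\lambda .\tag{4}
$$

Apply (P2) first to $F=\psi_-/(2R)$ with $v=-\lambda g$, and then to $F=\psi_+(\cdot-\lambda g)/(2R)$ with $v=\lambda g$. For $0\le\lambda\le1$, this yields

$$
m_-(\lambda)\le e^{\lambda}m_-(0)+2R\delta,\qquad m_+(\lambda)\ge e^{-\lambda}m_+(0)-2R\delta .
$$

The inequality $e^{z-z^2}\le1+z$ holds for $|z|\le\frac12$. At $z=\pm\eta$ it gives

$$
e^{\lambda_1}-1\le\eta\le1-e^{-\lambda_2}.
$$

The right side of (4) is thus at most

$$
\eta\big(m_-(0)-m_+(0)\big)+2R\delta(\lambda_1+\lambda_2)
=\eta\langle g,x-\mathbb E\nabla h(\Theta)\rangle+4\eta R\delta .
$$

The claim follows from $\|g\|_*\le1$ and $\eta\le\frac12$. ∎

### C. Proof of Lemma 3

For $u,y\in\mathcal X$ we have $\|u-A^\tau y\|\le2R$. Therefore

$$
\begin{aligned}
(Q^+)^*(\theta)&=\max_{u,y\in\mathcal X}\big\{\langle\theta,u-A^\tau y\rangle-\rho\|u-A^\tau y\|+\langle(A^\tau)^\top\theta,y\rangle-Q(y)\big\}\\
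&\le2R(\|\theta\|_*-\rho)_++Q^*\big((A^\tau)^\top\theta\big).
\end{aligned}
$$

By (P3), the first term has expectation at most $2R\delta$. The matrix $(A^\tau)^\top$ is a convex combination of products of the $U_j^\top$, and each product preserves the law of $\Theta$ by (P1). Since $Q^*$ is convex, the second term has expectation at most $\Phi(Q)$. ∎

### D. Proof of Theorem 4

Extend the comparators by $u_{t+1}=Au_t$ for $t\ge T$, and define

$$
\Psi_t=\Phi(Q_t)+Q_t(u_t).
$$

We have $\Psi_t\ge0$, because $Q_t^*(\Theta)\ge\langle\Theta,u_t\rangle-Q_t(u_t)$ and $\mathbb E\Theta=0$. For $t\le\tau$ we have $Q_t=0$, so $\Psi_t\le\mu R$.

Lemmas 2 and 3, with the choice of $x_t$ in (1a), give $\Phi(Q_{t+\tau})\le\Phi(Q_t)+4R\delta$. Taking $y=u_t$ in (1c) gives

$$
Q_{t+\tau}(u_{t+\tau})\le Q_t(u_t)-\eta r_t+\eta^2|r_t|+\rho\|u_{t+\tau}-A^\tau u_t\| .
$$

Adding the two inequalities,

$$
\eta r_t-\eta^2|r_t|\le\Psi_t-\Psi_{t+\tau}+\rho\|u_{t+\tau}-A^\tau u_t\|+4R\delta .\tag{5}
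$$

Sum (5) over $t\le T$. The potential terms telescope to at most $\sum_{t\le\tau}\Psi_t\le\tau\mu R$. Since $\|A\|\le1$,

$$
\|u_{t+\tau}-A^\tau u_t\|\le\sum_{k=t}^{t+\tau-1}\|u_{k+1}-Au_k\| ,
$$

so these norms sum to at most $\tau P_T(u)$. This proves (2).

For (3), set $\alpha_t=f_t(x_t)-f_t(x_t^\star)\ge0$ and $\alpha_t'=f_t(u_t)-f_t(x_t^\star)\ge0$. All agents query the same point, so $Lg_t\in\partial f_t(x_t)$ and $Lr_t\ge\alpha_t-\alpha_t'$. The map $z\mapsto z-\eta|z|$ is increasing. Hence

$$
L(r_t-\eta|r_t|)\ge(1-\eta)\alpha_t-(1+\eta)\alpha_t' .
$$

Summing and applying (2) proves (3). The last claim is the case $u_t=x_t^\star$. ∎

### E. Proof of Theorem 6

We construct a distribution over instances and bound the expected regret of every deterministic algorithm. Averaging over random seeds then covers randomized algorithms.

*Construction.* Let $b=\lceil n/4\rceil$ and $J=1+\lfloor C/(2R)\rfloor\ge(R+C)/(3R)$. Use $J$ epochs, each made of $m$ blocks of $b$ rounds. They fit within $T$ rounds, and any remaining rounds repeat the last cost.

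In each epoch, draw $y$ independently and uniformly from $RY$. Let $u$ be the point of least Euclidean norm in $\mathcal X$ with $\langle a_l,u\rangle=y_l$ for all $l$. During block $l$, the first $b$ agents hold the cost $L|\langle a_l,x\rangle-y_l|$, and the others hold zero. The oracle of the first $b$ agents answers $\pm La_l$, with the plus sign at ties. The point $u$ minimizes every cost of its epoch, so $C_T\le2R(J-1)\le C$.

*Regret.* For $n\ge2$, the last $b$ agents are at distance at least $n+1-2b\ge b$ from the first $b$ agents. For $n=1$, a block has one round. In both cases, the announcements of the last $b$ agents during block $l$ depend only on earlier epochs and on $y_1,\dots,y_{l-1}$.

Condition on the earlier epochs, and let $\mathsf h$ denote differential entropy. The Laplace law maximizes entropy for a given first absolute moment, so $\mathbb E|Z|\ge e^{\mathsf h(Z)}/(2e)$. Any prediction $\hat y_l$ based on $y_1,\dots,y_{l-1}$ therefore satisfies

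$$
\mathbb E|\hat y_l-y_l|\ge\frac1{2e}\exp\mathsf h(y_l\mid y_1,\dots,y_{l-1}).
$$

These conditional entropies sum to $\log\mathrm{vol}_m(RY)$. By the AM–GM inequality, the right sides sum to at least $RV/(2e)$.

The last $b$ agents form a fraction $b/n$ of the network. The global cost carries another factor $b/n$, and each block lasts $b$ rounds. Thus

$$
\mathbb E\,\mathbf{Reg}_T\ge J\,\frac{b^3}{n^2}\,\frac{LRV}{2e}\ge\frac{LnV(R+C)}{384e}.\tag{6}
$$

*Unique minimizers.* For $\epsilon\in(0,1)$, replace each nonzero local cost by

$$
L\max\{|\langle a_l,x-u\rangle|,\ \epsilon\|x-u\|\}.
$$

This cost is $L$-Lipschitz, dominates the original one, and vanishes only at $u$.

On the original instances, the algorithm receives at most $nqT$ binary answers. All its queries therefore lie in a fixed set of at most $2^{nqT+1}nqT$ points. The original and modified runs coincide unless one of these points satisfies $|\langle a_l,x\rangle-y_l|\le2\epsilon R$ for some block and epoch. Each $y_l$ has a bounded density, so this event has probability tending to zero with $\epsilon$, uniformly over algorithms. The regret is at most $2LRT$, and $384e<1100$. Hence (6) gives the theorem for small enough $\epsilon$. ∎

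### F. Proof of Theorem 7

Again it suffices to consider deterministic algorithms. The oracle returns $-L$ if $x_t<x_t^\star$ and $L$ otherwise.

Let $\Delta_j=Rm^{j-m}$ for $0\le j\le m$. Let $U=\Delta_j$ with probability $m^{-j}$ for $1\le j\le m$, and let $U=\Delta_0$ otherwise. Then $\mathbb P(U=\Delta_0)\ge\frac12$ and $\mathbb EU\le2m\Delta_0$.

*One epoch.* Hold the minimizer at a fresh copy of $U$ for $m$ rounds, and condition on the past. Let $y_1,y_2,\dots$ be the points that the algorithm plays as long as all answers in the epoch are $-L$. There are two cases.

- Some $k\le m/2$ has $y_k\ge\Delta_{2k}$. Take the first such $k$. If $U=\Delta_{2k-2}$, all earlier points lie below $U$. The algorithm then plays $y_k$ and loses at least $L(m^2-1)\Delta_{2k-2}$. Its expected loss is at least $L(m^2-1)\Delta_0/2$.
- Every $k\le m/2$ has $y_k<\Delta_{2k}$. If $U=\Delta_j$ and $2k<j\le m$, the algorithm plays $y_k$ and loses at least $L\Delta_j/2$ in round $k$. Each such pair $(k,j)$ contributes at least $L\Delta_0/2$ in expectation. There are $m(m-2)/4\ge m^2/8$ pairs.

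In both cases, the expected loss in the epoch is at least $Lm^2\Delta_0/16$.

*Many epochs.* Let $J=\lfloor C/(16m\Delta_0)\rfloor$. The hypotheses give $J\ge C/(32m\Delta_0)$ and $Jm\le T$. Draw independent copies $U_1,\dots,U_J$ of $U$. Run epoch $i$ only if $\sum_{k<i}U_k\le C/4$, and freeze the cost after the last epoch that is run.

The copies used sum to at most $C/4+R\le C/2$, so $C_T\le C$. Since $J\,\mathbb EU\le C/8$, Markov's inequality shows that each epoch is run with probability at least $\frac12$. Whether epoch $i$ is run does not depend on $U_i$. Therefore

$$
\mathbb E\,\mathbf{Reg}_T\ge\frac J2\cdot\frac{Lm^2\Delta_0}{16}\ge\frac{LCm}{1024}.\qquad∎
$$

### G. Proof of Corollary 8

Let $\bar g_t$ be the conditional mean of $g_t$ given the past, and let $\bar r_t=\langle\bar g_t,x_t-x_t^\star\rangle$. Then $L\bar r_t\ge f_t(x_t)-f_t(x_t^\star)\ge0$. With $u_t=x_t^\star$, we have

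$$
\mathbb Er_t=\mathbb E\bar r_t,\qquad \mathbb E|r_t|\le\mathbb E\bar r_t+2R\nu/L .
$$

Taking expectations in (2) gives

$$
(1-\eta)\sum_t\mathbb E\bar r_t\le\frac{\mathtt E(x^\star)}\eta+\frac{2\eta\nu RT}L .
$$

Multiply by $L$ and use $1-\eta\ge\frac12$. ∎
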